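\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\newcommand{\vir}{{\rm vir}}
\newcommand{\red}{{\rm red}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\pb}{\ar[dr, phantom, very near start, "\ulcorner"]}
\renewcommand{\tilde}[1]{\widetilde{#1}}

\title{Costello's pushforward formula without purity}
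\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the pushforward of a virtual fundamental class along any proper morphism that is obtained by base change from a morphism of Artin stacks of the same dimension. The latter need not be proper, pure, or separated. The answer is Costello's formula with local degrees in place of the generic degree, and it yields a necessary and sufficient condition for the original formula.

We also show that every such square factors through one with a proper base morphism, after \'etale changes of the two bases. This removes the properness hypothesis on the base from the $K$-theoretic formula as well.
\end{abstract}

\maketitle

\section{Introduction}

A proper morphism of generic degree $d$ multiplies fundamental classes by $d$. Costello \cite[Theorem~5.0.1]{Costello} proposed that this should persist for virtual classes after base change: given a cartesian square
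\begin{equation}\label{eqn:square}
\begin{tikzcd}
X' \ar[r, "f"] \ar[d, "p'", swap] \pb & X \ar[d, "p"] \\
Y' \ar[r, "g", swap] & Y
\end{tikzcd}
\end{equation}
in which $g$ has generic degree $d$, $f$ is proper, and $p$ has a perfect obstruction theory, one should have
\begin{equation}\label{eqn:costello}
f_*[X'/Y']^\vir = d\,[X/Y]^\vir .
\end{equation}
Herr and Wise \cite{HW} gave counterexamples. They proved \eqref{eqn:costello} when $g$ is \emph{pure} along $p$, which means that $g$ is of Deligne--Mumford type and becomes proper over every discrete valuation ring whose closed point maps to $p(X)$.

We return to Costello's hypothesis, that only $f$ is proper, and determine the pushforward in all cases. Let $\nu : N \to Y$ be the normalization of $Y_\red$, and call its points the \emph{branches} of $Y$. Each connected component $X_i$ of $X \times_Y N$ lies over one component of $N$, along which $Y$ has some multiplicity $m_i$. The virtual class decomposes as
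\begin{equation}\label{eqn:decomp}
[X/Y]^\vir = \sum_i [X/Y]^\vir_i, \qquad [X/Y]_i^\vir := m_i\, \nu_*[X_i/N]^\vir .
\end{equation}
The \emph{local degree} of $g$ at a branch is found by approaching the branch along a curve and counting the limits of the nearby fibers (Definition~\ref{def:local}). A sheet of $Y'$ that escapes is not counted, and a sheet with several limits is counted several times.

\begin{theorem}[Pushforward formula]\label{thm:main}
Let \eqref{eqn:square} be a cartesian square of Artin stacks in which
\begin{enumerate}
\item $X'$ and $X$ have affine stabilizers (for instance, they are Deligne--Mumford);
\item $Y'$ and $Y$ have the same pure dimension;
\item $f$ is proper and of Deligne--Mumford type;
\item $p$ is of Deligne--Mumford type and has a perfect obstruction theory, and $p'$ is given its pullback.
\end{enumerate}
Then the local degree of $g$ takes a constant value $\delta_i$ on each $X_i$, and
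\[
f_*[X'/Y']^\vir = \sum_i \delta_i\, [X/Y]_i^\vir .
\]
In particular, if $X$ is connected and $Y$ is unibranch at the points of $p(X)$, then
\[
f_*[X'/Y']^\vir = \delta\, [X/Y]^\vir,
\]
where $\delta$ is the local degree of $g$ at any one point of $p(X)$.
\end{theorem}

No further condition is imposed on $g$. Purity forces every $\delta_i$ to equal the generic degree (Lemma~\ref{lem:props}), so the theorem contains that of Herr and Wise. When $Y$ is not unibranch, the pushforward need not be any multiple of $[X/Y]^\vir$ (Example~\ref{ex:glued}). In Section~\ref{sec:local} we prove a more general statement, Theorem~\ref{thm:general}, which allows $Y'$ and $Y$ to have different dimensions and allows the insertion of a bivariant class.

Our second result, proved in Section~\ref{sec:models}, shows that properness of $f$ can always be promoted to properness of the base morphism.

\begin{theorem}[Proper models]\label{thm:model}
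Let \eqref{eqn:square} be a cartesian square in which $f$ is proper and of Deligne--Mumford type and $g$ has separated diagonal. Then it factors as
\[
\begin{tikzcd}
X' \ar[r, "f"] \ar[d] \pb & X \ar[d, "p_1"] \\
Y_1' \ar[r, "g_1"] \ar[d, "v'", swap] & Y_1 \ar[d, "v"] \\
Y' \ar[r, "g", swap] & Y
\end{tikzcd}
\]
where the upper square is cartesian, $g_1$ is proper and of Deligne--Mumford type, $v$ is \'etale, and $Y_1' \to Y' \times_Y Y_1$ is representable and \'etale.
\end{theorem}

The condition on the diagonal is automatic for algebraic stacks in the sense of \cite{LMB}. The local degrees of $g$ along $p$ are the generic degrees of $g_1$.

Finally, in Section~\ref{sec:converse} we identify the exact hypothesis on $g$ under which \eqref{eqn:costello} holds.

\begin{theorem}[Converse]\label{thm:converse}
Let $g : Y' \to Y$ be a morphism of Artin stacks of the same pure dimension, let $\Sigma$ be a set of points of $Y$ over which the fibers of $g$ are proper Deligne--Mumford stacks, and let $d \in \QQ$. The following are equivalent:
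\begin{enumerate}
\item formula \eqref{eqn:costello} holds for every square as in Theorem~\ref{thm:main} with $p(X) \subset \Sigma$;
\item it holds for those squares in which $X$ is moreover an Artinian local scheme;
\item $g$ has local degree $d$ at every branch over $\Sigma$.
\end{enumerate}
Suppose also that $g$ is separated, of Deligne--Mumford type, and of generic degree $d$, and that each component of $Y'$ dominates a component of $Y$. Then these conditions are equivalent to:
\begin{enumerate}\setcounter{enumi}{3}
\item $g$ is proper over an open neighborhood of $\Sigma$.
\end{enumerate}
\end{theorem}

Manolache proved \eqref{eqn:costello} for projective $g$, and for proper morphisms of Deligne--Mumford stacks \cite[Proposition~5.29 and Remark~5.30]{Man1}. Virtual pullback is now known to commute with proper pushforward on Artin stacks; see the appendix of \cite{HHS} and \cite[Proposition~2.19]{Biv}. Chou, Herr, and Lee proved a $K$-theoretic formula for proper birational $g$ \cite[Theorem~2.7]{CHL}. All of these results require $g$ to be proper. In another direction, Manolache \cite{Man2} and Qu \cite{Qu1} show by conservation of number that the pushforward is some multiple of the virtual class when $f$ itself carries a suitable virtual pullback. Their arguments apply to \eqref{eqn:square} when $Y$ and $Y'$ are smooth, since $g$ is then a local complete intersection morphism, so the existence of the constant $\delta$ is not new in that case. For singular bases no such pullback is given, and we use their argument after flattening $g$. Theorem~\ref{thm:model} rests on the non-separated existence theorem of Hall and Rydh \cite{HR}.

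Section~\ref{sec:apps} contains applications. Over a unibranch base it is enough to check purity at one point of each connected component of $X$, and the Manolache--Qu theorem remains true. We also remove the properness of $g$ from the formulas for arbitrary cycles and for virtual structure sheaves.

\subsection{Conventions}

We work over an algebraically closed field $k$ of any characteristic; see Remark~\ref{rem:field} for other fields. Points are $k$-points. Unless we say otherwise, stacks are algebraic, quasi-separated, and of finite type over $k$. Bases that are only locally of finite type, such as $\mathfrak M_{g,n}$, may be replaced by quasicompact open neighborhoods of the images of $X$ and $X'$. We abbreviate ``of Deligne--Mumford type'' to DM.

Chow groups are those of Kresch \cite{Kresch}, with rational coefficients. We use them only on stacks with separated diagonal and affine stabilizers, and we assume these properties of every stack on which a virtual class is taken. The facts we need are collected in Appendix~\ref{sec:cones}. All that we use of an obstruction theory for $p$ is the closed embedding of $C = C_{X/Y}$ in a vector bundle stack $q : \mathfrak E \to X$ \cite{BF}. The virtual class is characterized by $q^*[X/Y]^\vir = [C]$. Base changes of a morphism are often denoted by the same letter.

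We say that $g$ has \emph{generic degree} $d$ if, over a dense open substack of $Y$, it is proper and DM and satisfies $g_*[Y'] = d[Y]$. For reduced $Y$, this is the degree of the generic fibers.

\section{Local degree and the pushforward formula}\label{sec:local}

We begin with three examples that show what a general formula has to account for.

\begin{example}
Let $Y = \Aff^1$ and let $X$ be the origin. The counterexamples in \cite[\S 2]{HW} take $Y'$ to be the line with doubled origin, or $\Aff^1 \sqcup (\Aff^1 - \{0\})$. The generic degrees are $1$ and $2$. The local degrees at the origin are $2$ and $1$, and these are the correct coefficients. If instead $Y'$ is the disjoint union of the doubled line and $\Aff^1 - \{0\}$, then both degrees are $2$. In this case \eqref{eqn:costello} holds, although $g$ is neither separated nor universally closed near the origin.
\end{example}

\begin{example}
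Let $Y$ be the affine cone over a smooth plane cubic $D$. Its blowup at the vertex is a line bundle $L$ over $D$. Choose a connected \'etale cover $D' \to D$ of degree $e$. In $L \times_D D'$, identify points outside the zero section whenever they have the same image in $L$. The quotient is a smooth algebraic space $Y'$. The map $Y' \to Y$ is birational, with proper and connected fibers and normal target, but its local degree at the vertex is $e$ by Lemma~\ref{lem:props}.
\end{example}

\begin{example}\label{ex:glued}
Let $D_0$ and $D_\infty$ be disjoint sections of the Hirzebruch surface $\mathbb F_1$, with normal bundles $L_0 = \OO(-1)$ and $L_\infty = \OO(1)$. Glue them along the ruling to obtain an irreducible normal crossings surface $Y$ with double curve $X \simeq \PP^1$. The normal cone $C_{X/Y}$ is the union of the two summands in the normal sheaf $L_0 \oplus L_\infty$, which we take as $\mathfrak E$. Then
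\[
[X/Y]^\vir = c_1(L_\infty) + c_1(L_0) = 0 .
\]
Let $Y' = \mathbb F_1 - D_\infty$. The map $g$ is separated, birational, and bijective, and $f : D_0 \to X$ is an isomorphism. Yet $f_*[X'/Y']^\vir = c_1(L_\infty)$ is the class of a point. Here the local degrees along the two branches are $1$ and $0$.
\end{example}

The proof is no harder in the following setting. Let \eqref{eqn:square} be cartesian, with $p$ DM and with $Y$ and $Y'$ of pure dimensions $n$ and $n+r$. Instead of assuming that $f$ is proper, suppose we are given $\phi : W \to X'$ such that
\[
h = f \circ \phi : W \to X
\]
is proper and DM. The stacks $X$, $X'$, and $W$ have separated diagonals and affine stabilizers. Let $c$ be a bivariant class of degree $r$ for $\phi$. For Theorem~\ref{thm:main}, the reader may take $r = 0$, $W = X'$, and $c = 1$.

For $V \to Y$ we write $X_V = X \times_Y V$ and $C_V = C_{X_V/V} \subset C \times_Y V$. Let $m$ be the locally constant function on $N$ for which $\nu_*(m[N]) = [Y]$. Lemma~\ref{lem:cones} gives $\nu_*(m[C_N]) = [C]$, which proves \eqref{eqn:decomp}.

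Let $Y'_j$ be the reduced union of the components of $Y'$ that have multiplicity $j$, so that $[Y'] = \sum_j j\,[Y'_j]$. Let $Y^\circ$ be the largest normal open substack of $Y_\red$ over which every $Y'_j$ is flat. It is dense by generic flatness, and we also regard it as an open substack of $N$. All of these constructions commute with smooth base change on $Y$.

\begin{definition}\label{def:local}
An \emph{arc} centered at a branch $b$ is a morphism $a : S \to N$ from a smooth connected curve, with a point $s \in S$ and an identification $a(s) \simeq b$, such that $a(S - s) \subset Y^\circ$. Let $F_j$ be the schematic closure of $Y'_j \times_Y (S - s)$ in $Y' \times_Y S$. It is flat over $S$ of relative dimension $r$. The \emph{limit cycle} of the arc is the $r$-cycle
\[
\lambda(a) = \frac{1}{m(b)} \sum_j j\, [(F_j)_s]
\]
on the fiber $Y'_{\nu(b)}$. A point $(x,b)$ of $X_N$ identifies this fiber with $X'_x$, and we set
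\[
\delta_c(x,b) = \deg \bigl(c \cap \lambda(a)\bigr),
\]
the degree being taken on the proper Deligne--Mumford stack $W_x$. When $r = 0$ and $Y'_{\nu(b)}$ is a proper Deligne--Mumford stack, the \emph{local degree} of $g$ at $b$ is $\delta(b) = \deg \lambda(a)$.
\end{definition}

Every branch is the center of an arc, because $Y^\circ$ is dense in $N$.

\begin{remark}
For proper morphisms of varieties, the constancy of the local degree over unibranch points is the classical specialization principle \cite[Chapter~3]{Mumford}. The comparison of limit cycles on a flattening blowup is borrowed from the theory of relative cycles \cite{SV}. As in \cite{Costello} and \cite{HW}, we deduce the formula from an identity on the normal cone.
\end{remark}

\begin{proposition}\label{prop:cone}
The number $\delta_c(x,b)$ does not depend on the arc, and $\delta_c$ is a locally constant function on $X_N$. In $A_n(C)$ we have
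\begin{equation}\label{eqn:cone}
h_*\bigl(c \cap [C_{Y'}]\bigr) = \nu_*\bigl(m\, \delta_c\, [C_N]\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $U \to Y$ be a smooth cover of constant relative dimension by an affine scheme. After replacing $(S,s)$ by an \'etale neighborhood, an arc lifts to $N \times_Y U$ with any prescribed lift of its center, and its limit cycle does not change. Local constancy and the identity \eqref{eqn:cone}, which is an equality of top-dimensional cycles, can be checked on a smooth cover. We may therefore assume that $Y$ is an affine scheme.

\smallskip
\textit{Step 1: Flattening.}
Apply the flattening theorem of Raynaud and Gruson \cite[Premi\`ere partie, Th\'eor\`eme~5.2.2]{RG} to a smooth atlas of $\coprod_j Y'_j \times_Y N$. We obtain a blowup $\pi : \tilde Y \to N$, with center disjoint from $Y^\circ$, such that the schematic closure $\tilde Y'_j$ of $Y'_j \times_Y Y^\circ$ in $Y' \times_Y \tilde Y$ is flat over $\tilde Y$ for every $j$. Its relative dimension is $r$. Put $\tilde X = X \times_Y \tilde Y$ and $\rho = \nu \circ \pi$.

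Let $T \to \tilde X$ be a morphism, where $T$ is either a scheme of pure dimension or the cone $C_{\tilde Y}$. Then $T \times_{\tilde Y} \tilde Y'_j$ is a closed substack of $T \times_X X'$, flat over $T$, and we define
\[
\Phi(T) = \sum_j j\; h_*\bigl(c \cap [T \times_{\tilde Y} \tilde Y'_j]\bigr) \in A_{\dim T}(T).
\]
When $T$ is a point $z$ of $\tilde X$, this is a rational number, which we denote by $\epsilon(z)$.

\smallskip
\textit{Step 2: Conservation of number.}
We claim that $\epsilon$ is locally constant on $\tilde X$ and that
\begin{equation}\label{eqn:phi}
\Phi(T) = \epsilon\, [T].
\end{equation}
If $T$ is a variety, then $\Phi(T)$ is a multiple of $[T]$. Let $t$ be a smooth point of $T$. The Gysin map $t^!$ commutes with $h_*$ and with $c$, and by flatness it sends $[T \times_{\tilde Y} \tilde Y'_j]$ to the class of the fiber over $t$. The multiple is therefore $\epsilon(t)$. Taking for $T$ a smooth connected curve shows that $\epsilon$ is constant along every such curve in $\tilde X$, and so it is locally constant. This proves \eqref{eqn:phi} for varieties.

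Since $[T \times_{\tilde Y} \tilde Y'_j]$ is the flat pullback of $[T]$, both sides of \eqref{eqn:phi} are additive in the cycle $[T]$, and the identity follows for all schemes of pure dimension. Both sides commute with pullback to a smooth atlas, so it also holds for $T = C_{\tilde Y}$.

\smallskip
\textit{Step 3: Descent.}
The fibers of $\tilde X \to X_N$ are fibers of $\pi$. Since $N$ is normal, they are nonempty and connected by Zariski's connectedness theorem. Thus $\epsilon$ is pulled back from a function on $X_N$, which we also call $\epsilon$. This function is locally constant: its finitely many level sets are images of closed sets under a proper morphism.

An arc $a$ centered at $b$ lifts uniquely to $\tilde Y$. The stack $S \times_{\tilde Y} \tilde Y'_j$ is closed in $Y' \times_Y S$, is flat over $S$, and agrees with $F_j$ over $S - s$. Hence it equals $F_j$. It follows that
\[
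m(b) \deg\bigl(c \cap \lambda(a)\bigr) = \epsilon(x,b).
\]
This proves the first two assertions, with $\epsilon = m\delta_c$.

\smallskip
\textit{Step 4: The cones.}
We have $[Y'] = \sum_j j\, \rho_*[\tilde Y'_j] + \beta$, where each component $B$ of $\beta$ maps into an integral closed subscheme $V \subset Y - Y^\circ$. The cone $C_B$ lies in $C_V \times_X X'$. Therefore $h_*(c \cap [C_B])$ comes from $A_n(C_V)$, which vanishes because $\dim C_V < n$.

By Lemma~\ref{lem:cones} and flatness, $C_{\tilde Y'_j} = C_{\tilde Y} \times_{\tilde Y} \tilde Y'_j$. The same lemma shows that passing to cones commutes with $\rho_*$, and that $\pi_*[C_{\tilde Y}] = [C_N]$. Using \eqref{eqn:phi}, we conclude that
\[
h_*\bigl(c \cap [C_{Y'}]\bigr) = \rho_*\Phi(C_{\tilde Y}) = \rho_*\bigl(\epsilon\,[C_{\tilde Y}]\bigr) = \nu_*\bigl(m\,\delta_c\,[C_N]\bigr). \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:general}
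In the setting above, suppose $p$ has a perfect obstruction theory. Let $\delta_{c,i}$ be the value of $\delta_c$ on the connected component $X_i$ of $X_N$. Then
\[
h_*\bigl(c \cap [X'/Y']^\vir\bigr) = \sum_i \delta_{c,i}\,[X/Y]^\vir_i .
\]
If $c$ has degree less than $r$ instead, then the left side is zero.
\end{theorem}

\begin{proof}
Flat pullback along $q : \mathfrak E \to X$ commutes with $h_*$, $c$, and $\nu_*$. So $q^*$ carries the two sides of the formula to the images in $A_n(\mathfrak E)$ of the two sides of \eqref{eqn:cone}. As $q^*$ is an isomorphism, the formula follows. If $c$ has degree $e < r$, then $q^*$ of the left side comes from $A_{n+r-e}(C) = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $W = X'$ and $c = 1$ in Proposition~\ref{prop:cone} and Theorem~\ref{thm:general}. If $Y$ is unibranch at the points of $p(X)$, then $X_N \to X$ is finite and bijective, hence a homeomorphism. If $X$ is also connected, the sum has one term.
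\end{proof}

Proposition~\ref{prop:cone}, applied with $X = \Spec k$, shows that $\delta(b)$ is well defined whenever $r = 0$ and the fiber over $\nu(b)$ is a proper Deligne--Mumford stack. It has the following properties.

\begin{lemma}\label{lem:props}
Suppose $Y'$ and $Y$ have the same pure dimension.
\begin{enumerate}
\item The local degree $\delta(b)$ is unchanged by smooth base change on $Y$. It is also unchanged if $Y'$ is replaced by a stack $Z$, where $Z \to Y'$ is \'etale and is an isomorphism on the fibers over $\nu(b)$.
\item If $g$ is proper and DM, then $\delta$ is locally constant on $N$ and $g_*[Y'] = \nu_*(m\,\delta\,[N])$. That is, $\delta(b)$ is the generic degree of $g$ over the component of $Y$ to which $b$ belongs.
\item If $g$ has generic degree $d$ and is pure along a point $y : \Spec k \to Y$, then $\delta(b) = d$ for every branch $b$ over $y$.
\end{enumerate}
\end{lemma}

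\begin{proof}
For (1), an arc in a smooth base change projects to an arc with the same limit cycle. For the second assertion, choose an arc that serves for both $Y'$ and $Z$. The limit cycles agree because schematic closure commutes with \'etale pullback.

For (2), reduce by (1) to the case where $Y$ is a scheme, and take $X = Y$ in Proposition~\ref{prop:cone}.

For (3), choose an arc $a$ centered at $b$ such that $S - s$ maps to the dense open substack over which $g$ is proper of degree $d$. By purity, $Y' \times_Y S \to S$ is proper over $\OO_{S,s}$, hence over a neighborhood of $s$, hence over $S$. Proposition~\ref{prop:cone} with $X = S$ shows that $\delta \circ a$ is constant. It equals $d$ away from $s$ by (2).
\end{proof}

\begin{remark}\label{rem:field}
Over an arbitrary field, the equality of cycles $f_*[C_{X'/Y'}] = d\,[C_{X/Y}]$ can be checked over the algebraic closure. So \eqref{eqn:costello} holds over any field, provided the local degree is $d$ at every geometric branch over $p(X)$.
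\end{remark}

\section{Proper models of non-proper morphisms}\label{sec:models}

In this section $g : Y' \to Y$ is any morphism with separated diagonal. A proper fiber of $g$ need not have an open neighborhood that is proper over an open subset of $Y$, as the doubled line shows. The two copies of the line do form a proper \emph{\'etale} neighborhood. We show that such neighborhoods always exist locally on $Y$, and we globalize by forming their moduli stack.

\begin{definition}
For a $Y$-scheme $T$, let $\cP(T)$ be the groupoid of representable \'etale morphisms $Z \to Y'_T$ such that $Z \to T$ is proper and DM.
\end{definition}

This is a stack over $Y$, by descent for algebraic spaces. In contrast with the Hilbert stack of \cite{HR}, we do not require $Z$ to be flat over $T$. Each $Z \to Y'_T$ is separated and of finite presentation, since the diagonal of $g$ is separated and quasicompact. By the usual limit arguments \cite[Appendix~B]{Rydh}, $\cP$ commutes with filtered colimits of rings.

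\begin{proposition}\label{prop:P}
The stack $\cP$ is algebraic and quasi-separated, and $\cP \to Y$ is \'etale. It need not be quasicompact.
\end{proposition}

We use the existence theorem of Hall and Rydh, which is stated in the introduction to \cite{HR}.

\begin{theorem}[Hall--Rydh]\label{thm:HR}
Let $(A, \mathfrak m)$ be a complete noetherian local ring and put $A_i = A/\mathfrak m^{i+1}$. Let $V$ be an algebraic stack, locally of finite type over $A$, with quasicompact and separated diagonal and affine stabilizers. Let $Z_i \to V \otimes_A A_i$ be a compatible system of representable, separated, quasifinite morphisms, with $Z_i$ proper over $A_i$. Then the system is induced by a representable, separated, quasifinite morphism $Z \to V$ with $Z$ proper over $A$.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:P}]
The assertion is smooth local on $Y$, so assume that $Y$ is an affine scheme.

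\smallskip
\textit{Step 1: The diagonal.}
Let $T$ be an affine $Y$-scheme of finite type and let $Z, Z' \in \cP(T)$. Morphisms $Z \to Z'$ over $Y'_T$ are sections of
\[
Q = Z \times_{Y'_T} Z' \to Z,
\]
which is representable, \'etale, and of finite type. Let $H$ be the functor sending a $T$-scheme $T'$ to the set of sections of $Q$ over $Z_{T'}$.

Choose a finite surjection $P \to Z$ from a scheme \cite[Th\'eor\`eme~16.6]{LMB}. Then $P$ and $P \times_Z P$ are proper $T$-schemes. Pushforward along a proper morphism of noetherian schemes commutes with base change for \'etale sheaves of sets, and it preserves constructibility \cite[XII, 5.1(i) and XIV, 1.1]{SGA4}. So the functors of sections of $Q$ over $P$ and over $P \times_Z P$ are represented by algebraic spaces that are \'etale and of finite type over $T$. Sections of \'etale sheaves descend along finite surjections \cite[VIII, 9.1]{SGA4}, so $H$ is the equalizer of two maps between these spaces. Hence $H$ is also an algebraic space, \'etale and of finite type over $T$.

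The same holds with $Z$ and $Z'$ interchanged or equal. The condition that two morphisms be mutually inverse is then open. Thus $\mathrm{Isom}(Z,Z')$ is represented by an algebraic space that is \'etale and of finite type over $T$. The case of arbitrary $T$ follows by passing to the limit.

\smallskip
\textit{Step 2: Spreading out.}
Let $y$ be a point of $Y$ and let $Z_0 \in \cP(y)$. We extend $Z_0$ to an \'etale neighborhood of $y$. The image of $Z_0$ in $Y'_y$ is an open substack with an \'etale cover by a scheme. It therefore lies in the open locus where $Y'$ is Deligne--Mumford. Replace $Y'$ by this locus, so that its stabilizers are finite.

Let $A = \widehat\OO_{Y,y}$. By the topological invariance of the \'etale site, $Z_0$ extends uniquely to a compatible system of representable \'etale morphisms $Z_i \to Y'_{A_i}$. These are separated and quasifinite, and $Z_i$ is proper over $A_i$, because $Z_i$ is a nilpotent thickening of $Z_0$. Theorem~\ref{thm:HR} provides a representable morphism $Z \to Y'_A$ inducing the $Z_i$, with $Z$ proper over $A$. In particular $Z$ is Deligne--Mumford.

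This morphism is unramified along the closed fiber, and it is flat there by the local criterion for flatness. Its \'etale locus is thus an open substack of $Z$ containing the closed fiber. Since $Z$ is proper over the local ring $A$, that locus is all of $Z$. Hence $Z \in \cP(A)$. By Artin approximation \cite[Corollary~2.2]{Artin}, there are an \'etale neighborhood $(U,u)$ of $y$ and an object of $\cP(U)$ whose fiber at $u$ is $Z_0$.

\smallskip
\textit{Step 3: An atlas.}
Let $U \to \cP$ now be the disjoint union of the morphisms found in Step~2, over all $y$ and all isomorphism classes of $Z_0$. For an affine scheme $T$ of finite type mapping to $\cP$, the composite
\[
U \times_\cP T \to U \times_Y T \to T
\]
is \'etale by Step~1. Its image is open and contains every $k$-point by Step~2, so it is surjective. By passing to the limit, the same is true for all $T$. Thus $U \to \cP$ is an \'etale atlas, and $U$ is \'etale over $Y$.
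\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Since $f$ is proper and DM, the identity of $X' = Y' \times_Y X$ defines a lift $X \to \cP$ of $p$. Let $Y_1 \subset \cP$ be a quasicompact open substack containing its image, and let $Y_1' \to Y' \times_Y Y_1$ be the universal object. It is representable and \'etale, $Y_1'$ is proper and DM over $Y_1$, and the pullback of $Y_1'$ to $X$ is $X'$.
\end{proof}

\begin{remark}
Objects of $\cP$ can have automorphisms. In the case of the doubled line, the two copies of the line can be exchanged away from the origin. We therefore do not claim that $v$ is representable, or that its diagonal is separated. Neither property is used below.
\end{remark}

\section{Necessity of the condition on local degrees}\label{sec:converse}

A single virtual class records only a weighted sum of local degrees. To separate the branches at a point, we use Artinian subschemes that extend very far along one branch.

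\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Condition (3) implies (1) by Theorem~\ref{thm:main} and \eqref{eqn:decomp}, and (1) implies (2).

Assume (2) and fix $y \in \Sigma$. Choose a smooth morphism $U \to Y$ from an affine scheme of pure dimension $\ell \geq 1$, and a point $u$ over $y$. The finite morphism $N \times_Y U \to U$ splits into local pieces over the henselization at $u$. After passing to an \'etale neighborhood, we may therefore assume that the irreducible components $U_b$ of $U$ correspond bijectively to the branches $b$ of $U$ at $u$. By Lemma~\ref{lem:props}(1), it suffices to show that $\delta(b) = d$ for these branches.

Let $t = (t_1, \dots, t_\ell)$ be a system of parameters at $u$. Shrink $U$ so that $t$ defines a morphism $U \to \Aff^\ell$ whose fiber $X$ over $0$ is supported at $u$. The complex $[\OO_X^{\ell} \to \Omega_{U/Y}|_X]$ is a perfect obstruction theory for $X \to Y$. For any $V \to Y$ of pure dimension, the associated virtual class on $X_V$ is $0^![V \times_Y U]$. The connected components of $X_N$ are indexed by the branches $b$. Taking degrees in Theorem~\ref{thm:main} and using (2), we obtain
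\begin{equation}\label{eqn:test}
\sum_b m(b)\,\bigl(\delta(b) - d\bigr)\, i_b(t) = 0, \qquad i_b(t) := \deg 0^![U_b].
\end{equation}

By prime avoidance, choose $t_2, \dots, t_\ell \in \mathfrak m_u$ whose common zero locus has dimension $1$ at $u$ on each $U_b$, and dimension $0$ at $u$ on each $U_b \cap U_{b'}$ with $b \neq b'$. Near $u$, their intersection product with $[U_b]$ is a nonzero effective $1$-cycle $\Gamma_b$ whose components pass through $u$ \cite[Proposition~7.1]{Fulton}. No two of the $\Gamma_b$ share a component. We have $i_b(t) = \ord_{\Gamma_b}(t_1)$, where $\ord_{\Gamma_b}$ is a positive linear combination of the valuations at the points over $u$ on the normalized components of $\Gamma_b$.

Fix $b$. Choose $z, w \in \mathfrak m_u$ such that $z$ vanishes identically on none of these curves, while $w$ vanishes identically on the components of $\Gamma_b$ and on no others. Put $t_1 = w + z^M$. For all large $M$, this completes a system of parameters, and
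\[
i_b(t) = M \ord_{\Gamma_b}(z), \qquad i_{b'}(t) = \ord_{\Gamma_{b'}}(w) \quad (b' \neq b).
\]
Since $\ord_{\Gamma_b}(z) > 0$ and \eqref{eqn:test} holds for all large $M$, we get $\delta(b) = d$. This proves (3).

Now impose the additional hypotheses. Condition (4) implies (3) by Lemma~\ref{lem:props}. Assume (3) and fix $y \in \Sigma$. By Proposition~\ref{prop:P}, there are a smooth chart $(U,u)$ at $y$ and an object $Z \in \cP(U)$ whose fiber at $u$ is $Y'_y$. Shrink $U$ so that all its components contain $u$. As $g$ is separated, the \'etale morphism $Z \to Y'_U$ is proper. Its image $Z^*$ is open and closed, contains the fiber over $u$, and is proper over $U$.

By (3) and Lemma~\ref{lem:props}, $Z^*$ has generic degree $d$ over every component of $U$. Its complement in $Y'_U$ thus has generic degree $0$. But every component of $Y'_U$ dominates a component of $U$ of the same dimension, and so has positive degree over it. The complement is therefore empty, and $g$ is proper over the image of $U$.
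\end{proof}

\section{Applications of the pushforward formula}\label{sec:apps}

\subsection{Testing the formula at one point}

Over a unibranch base, the coefficient can be read off wherever it is most convenient.

\begin{corollary}
In Theorem~\ref{thm:main}, suppose $X$ is connected and $Y$ is unibranch at the points of $p(X)$. Then \eqref{eqn:costello} holds if there is one point $x \in X$ satisfying any of the following:
\begin{enumerate}
\item $g$ has generic degree $d$ and is pure along $p(x)$;
\item $g$ is flat at the points of $p'(X'_x)$, and $X'_x$ has degree $d$;
\item $Y$ is normal at $p(x)$, and $X'_x$ is \'etale of degree $d$ over $k$.
\end{enumerate}
\end{corollary}

\begin{proof}
We must show that the local degree $\delta$ at $p(x)$ is $d$. In case (1) this is Lemma~\ref{lem:props}(3). In case (2), replace $X$ by the point $x$ and $Y'$ by the flat locus of $g$. Then $C_{Y'} = C \times X'_x$, so $f_*[C_{Y'}] = d\,[C]$. Proposition~\ref{prop:cone} says that this cycle is $\delta\,[C]$.

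In case (3), $g$ is unramified along the fiber. Locally in charts it is then a closed embedding into an integral scheme that is \'etale over the target, integrality being a consequence of normality. The dimensions agree, so the embedding is an isomorphism and (2) applies.
\end{proof}

In particular, if $Y$ is normal, $X$ is connected, and a single fiber of $f$ is $\Spec k$, then $f_*[X'/Y']^\vir = [X/Y]^\vir$.

\subsection{The virtual pushforward property}

The next statement extends the strong virtual pushforward property of \cite{Man2, Qu1} to commutative squares over singular bases.

\begin{corollary}
In the setting of Theorem~\ref{thm:general}, suppose $X$ is connected and $Y$ is unibranch at the points of $p(X)$. Suppose $\phi : W \to X'$ and $W \to Y'$ have perfect obstruction theories that form a compatible triple with that of $p'$. Let $e$ be the difference between the virtual dimensions of $W$ and $X$, and let $\gamma$ be an operational Chow class on $W$. Then $h_*(\gamma \cap [W/Y']^\vir)$ vanishes if $\deg \gamma < e$, and it is a rational multiple of $[X/Y]^\vir$ if $\deg \gamma = e$.
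\end{corollary}

\begin{proof}
By functoriality of virtual pullback \cite[Theorem~4.8]{Man1}, we have $[W/Y']^\vir = \phi^![X'/Y']^\vir$. Apply Theorem~\ref{thm:general} to $c = \gamma \cdot \phi^!$, which has degree $\deg\gamma - e + r$.
\end{proof}

\subsection{Arbitrary cycles}

Normal cones are unaffected by \'etale morphisms of the target. In the diagram of Theorem~\ref{thm:model}, an obstruction theory for $p$ is therefore also one for $p_1$. The virtual pullback of a cycle $\alpha$ is characterized by $q^* p^!\alpha = \sigma(\alpha)$, with $\sigma$ as in Appendix~\ref{sec:cones}.

\begin{corollary}
Assume hypotheses (1), (3), and (4) of Theorem~\ref{thm:main}, and that $g$ has separated diagonal. For every cycle $\alpha$ on $Y'$, of any dimension,
\[
f_*\, p^!\alpha = p_1^!\bigl(g_{1*}\, v'^*\alpha\bigr).
\]
\end{corollary}

\begin{proof}
Let $V \subset Y'$ be an integral closed substack and let $V_1 \subset Y_1'$ be its preimage. Then $X \times_{Y_1} V_1 = X \times_Y V$, and this stack has the same normal cone over $V_1$ as over $V$. Hence $p^!\alpha = p_1^!\, v'^*\alpha$. Now apply Lemma~\ref{lem:cones}(3) to $g_1$.
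\end{proof}

\subsection{Virtual structure sheaves}

The following removes the properness of the base morphism from the non-logarithmic form of \cite[Theorem~2.7]{CHL}. Virtual structure sheaves are taken in the Grothendieck group of coherent sheaves, as in \cite{Qu2}.

\begin{corollary}
In Theorem~\ref{thm:main}, suppose that $k$ has characteristic zero, that $Y$ and $Y'$ have rational singularities, and that $g$ has separated diagonal and is representable and \'etale on a dense open substack of $Y'$. If the local degree is $1$ at one point of each connected component of $X$, then
\[
f_*\,\OO^\vir_{X'/Y'} = \OO^\vir_{X/Y}.
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:model} and discard the connected components of $Y_1$ that do not meet $p_1(X)$. The normal cones, and hence the virtual structure sheaves, are the same over $Y_1$ and $Y'_1$ as over $Y$ and $Y'$. For quasi-separated stacks of finite type, $K$-theoretic virtual pullback commutes with proper DM pushforward \cite[Proposition~2.1 and \S 2.3]{Qu2}. Therefore
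\[
f_*\,\OO^\vir_{X'/Y'} = p_1^!\,[Rg_{1*}\OO_{Y'_1}],
\]
and it suffices to prove that $\OO_{Y_1} \to Rg_{1*}\OO_{Y_1'}$ is an isomorphism.

Both $Y_1$ and $Y_1'$ have rational singularities, so their connected components are integral. By Lemma~\ref{lem:props}, $g_1$ has generic degree $1$. It is representable and \'etale on a dense open substack of $Y_1'$, so each component of $Y_1'$ has positive integer degree over a component of $Y_1$. Thus $g_1$ is birational.

Working smooth locally, we may assume that $Y_1$ is a variety. Let $\kappa : Y_1' \to B$ be the coarse moduli space. In characteristic zero we have $R\kappa_*\OO_{Y_1'} = \OO_B$. Moreover $B$ has rational singularities, being \'etale locally a finite quotient of a scheme with rational singularities \cite{Boutot}. As $B \to Y_1$ is proper and birational, a resolution of $B$ is also a resolution of $Y_1$. The derived pushforward of its structure sheaf is $\OO_B$ on $B$ and $\OO_{Y_1}$ on $Y_1$, which gives the required isomorphism.
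\end{proof}

\appendix

\section{Cycles on normal cones}\label{sec:cones}

A stack $T$ with separated diagonal and affine stabilizers is stratified by quotient stacks \cite[Proposition~3.5.9]{Kresch}. It follows by excision that $A_j(T) = 0$ for $j > \dim T$. It also follows that, when $T$ has pure dimension $n$, the group $A_n(T)$ has the irreducible components as a basis. An identity in $A_n(T)$ can therefore be checked on a smooth cover. Pullback from $T$ to a vector bundle stack over $T$ is an isomorphism on Chow groups \cite[Proposition~4.3.2]{Kresch}. Proper DM morphisms between such stacks induce pushforwards, which commute with flat pullback and with refined Gysin maps \cite[Appendix~B]{BS}.

A \emph{bivariant class} of degree $e$ for $W \to X'$ is a family of homomorphisms
\[
A_j(T) \to A_{j-e}(T \times_{X'} W),
\]
indexed by such stacks $T$ over $X'$, that commutes with projective pushforward, flat pullback, and refined Gysin maps of regular embeddings. Compare \cite[Definition~17.1]{Fulton}. Chern classes, virtual pullbacks \cite[\S 4]{Man1}, and their composites are examples.

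Let $p : X \to Y$ be DM and let $C = C_{X/Y}$. For $V \to Y$ and a cycle $\alpha = \sum a_i [V_i]$ on $V$, define the cycle $\sigma(\alpha) = \sum a_i [C_{V_i}]$ on $C \times_Y V$. The following standard lemma concerns cycles rather than their classes, so it needs no hypothesis on stabilizers or diagonals.

\begin{lemma}\label{lem:cones}
\begin{enumerate}
\item If $V$ has pure dimension, then $C_V$ has the same pure dimension and $\sigma[V] = [C_V]$.
\item If $V' \to V$ is flat, then $C_{V'} = C_V \times_V V'$.
\item If $\pi : V' \to V$ is proper and DM, then $\sigma \pi_* = \pi_* \sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The assertions are smooth local on $Y$ and $V$, and then \'etale local on $X$, so we may take these to be affine schemes. Factor $p$ as a closed embedding $X \to Y \times \Aff^\ell$ followed by the projection. The normal cone of $X_V$ in $V \times \Aff^\ell$ is a smooth cover of $C_V$, compatibly with change of $V$. We may thus assume that $p$ is a closed embedding.

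Then $C_V$ is the Cartier divisor $t = 0$ on the deformation to the normal cone $M_V$, and its complement is $V \times \mathbb G_m$. This gives (1), by \cite[Lemma~1.7.2]{Fulton}. The morphism $M_{V'} \to M_V \times_V V'$ is a closed embedding, and it is an isomorphism when $V' \to V$ is flat. This gives (2).

For (3), we may assume that $V'$ is integral with image $V$. If $V'$ is a scheme, apply \cite[Proposition~1.4]{Fulton} to the function $t$ and the proper surjection $M_{V'} \to M_V$. This proves (3) for all proper morphisms that are representable by schemes. In general, choose a finite surjection $V'' \to V'$ from an integral scheme \cite[Th\'eor\`eme~16.6]{LMB}. Apply the case just proved to $V'' \to V'$ and to $V'' \to V$, and divide by the degree of $V''$ over $V'$.
\end{proof}

\end{document}
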